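# Moving bubbles and lopsided coreless vortex dipoles in phase-separated binary condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least Gross–Pitaevskii energy of a large bubble of one condensate moving through another in two dimensions. The error is bounded uniformly in the bubble radius $R$ and the impulse, for any immiscible repulsive interactions and any mass ratio. Below a critical impulse, the states of lowest energy are vortex-free bubbles. Above it they are lopsided vortex dipoles, in which one core holds all but a bounded amount of the minority species. The bubble speed at the transition is asymptotic to $R^{-1}\sqrt{2\ln R/(1+\alpha)}$, where $\alpha$ is the ratio of mass densities. At large impulse the best mirror-symmetric state lies higher by $\pi\ln R+O(1)$. A dipole with two separated, equally filled cores lies higher by at least a constant times $R$ at every impulse. The proofs use no Thomas–Fermi approximation.

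---

A body moving fast enough through a superfluid creates vortex dipoles [1]. In a phase-separated mixture, the second species can fill their cores. Gautam, Muruganandam and Angom [2] found numerically that an obstacle beam can carry a bubble of one species through the other and produce such coreless dipoles. By comparing two Thomas–Fermi trial states, they also found that a dipole with two equally filled cores can have lower energy than one with empty cores. This leaves open which configuration has the lowest energy, and at what speed vortices become favourable.

Moving bubbles and filled dipoles have been computed in Refs. [3,4], and filled vortices have been studied extensively [5]. Unequally filled dipoles appear in simulations as time-dependent states, with tunnelling or self-trapping between the cores [4,6]. The closest precedent for our picture is a rigid sphere in a single condensate, for which computations put a pinned vortex ring below an encircling one [7]. Comparing energies at fixed impulse is also familiar from the theory of ions in helium [8]. Rigorous work covers travelling waves of one condensate [9], of a condensate with an impurity field [10] and of one-dimensional mixtures [11]. It also covers interfaces in static or rotating mixtures [12]. We know of no earlier rigorous determination of the energy–impulse curve of a large bubble, or of its loss of symmetry.

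In this letter we obtain both for a uniform host condensate. The lower bounds apply to all configurations, so the conclusions do not depend on a choice of trial states.

## Binary condensates at fixed impulse

Let the species have masses $m_i$ and planar couplings $g_{ij}>0$, with $g=g_{12}/\sqrt{g_{11}g_{22}}>1$. The first species has density $n_1$ at infinity. At equal pressure the second has density $n_2=n_1\sqrt{g_{11}/g_{22}}$. We measure length in units of $\xi=\hbar/\sqrt{m_1g_{11}n_1}$, energy in units of $\hbar^2n_1/m_1$, and the wave functions $u,v$ in units of $\sqrt{n_1},\sqrt{n_2}$. After subtracting the bulk terms, the energy is

$$
E=\int \tfrac12|\nabla u|^2+\tfrac\kappa2|\nabla v|^2+W,\qquad
W=\tfrac12(|u|^2+|v|^2-1)^2+(g-1)|u|^2|v|^2. \tag{1}
$$

Here $\kappa=\nu^2/\alpha$, with $\nu=n_2/n_1$ and $\alpha=m_2n_2/(m_1n_1)$. We write $z=(x,y)$ and $B_r=\{|z|<r\}$.

A *state* is a smooth pair of finite energy with $u\to1$ and $v\to0$ at infinity, and with $\int|v|^2=N=\pi R^2$. Its impulse is $P=P_1+P_2$, where

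$$
P_1=\int\big[\operatorname{Im}(\bar u\,\partial_xu)-\partial_x(\chi\varphi)\big],\qquad
P_2=\nu\int\operatorname{Im}(\bar v\,\partial_xv). \tag{2}
$$

Here $\varphi=\arg u$, and the cutoff $\chi$ vanishes on a large disc and equals 1 near infinity. When $u-1\in H^1$, $P_1$ is the usual $\int\operatorname{Im}[(\bar u-1)\partial_xu]$. The centre-of-mass velocity of the second species along $x$ is $V=P_2/(\alpha N)$.

Let $D$ be the infimum of $E$ at fixed $N$. For $P>0$, let $\mathcal E_1(P)$ be the infimum at fixed $N$ and $P$. Let $\mathcal E_2(P)$ be the same infimum over *symmetric* states, meaning those even in $y$. For $q=1,2$ put

$$
M=(1+\alpha)N,\qquad p=P/R,\qquad \Lambda_q=q\pi\ln R+2\pi\ln(1+p).
$$

Throughout, $R$ is sufficiently large. This threshold and the positive constants $c,C$ depend only on $g,\kappa,\nu$ and the number $\Gamma$ introduced below. They never depend on $P$.

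**Theorem 1.** *For every $P>0$ and $q=1,2$,*

$$
\mathcal E_q(P)=D+\min\Big\{\frac{P^2}{2M},\,\Lambda_q\Big\}+O(1). \tag{3}
$$

*If no disc of radius $R$ contains more than three quarters of the second species, then $E\ge\mathcal E_1(P)+cR$.*

To describe the states of low energy, let $S=\{|u|^2\le1/2\}$. Call a state a *single drop* if, after a translation, there is a radius $a\in[R,R+CR^{9/10}]$ with these properties:

- $|S\triangle B_R|\le CR^{7/4}$ and $\int_{|z|>a}|v|^2\le C$.
- $S\setminus B_a$ lies in the interiors of finitely many disjoint closed discs, which avoid $\overline B_a$ and have total radius at most $C$.

Let $d_i$ be the winding number of $u$ around the $i$th small disc, and $y_i$ the height of its centre. The winding number around $B_a$ is $-\sum d_i$. We distinguish three types of single drop.

- **Type 0, a bubble:** every $d_i$ vanishes.
- **Type 1, a lopsided coreless dipole:** exactly one $d_i$ is nonzero, and it equals $\pm1$. The drop is the core of the opposite vortex.
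- **Type 2, a bubble beside a dipole:** exactly two $d_i$ are nonzero, and they equal $+1$ and $-1$.

**Theorem 2.** *The equation $P^2/2M=\Lambda_q$ has one positive root $P_{c,q}$, and*

$$
P_{c,q}^2=2\pi M\,[\,q\ln R+\ln\ln R+O(1)\,]. \tag{4}
$$

*Fix $\Gamma\ge0$, and consider a state with $E\le\mathcal E_q(P)+\Gamma$, symmetric if $q=2$. It is of type 0 or type $q$. It is of type 0 if $P^2\le P_{c,q}^2-CM$, and of type $q$ if $P^2\ge P_{c,q}^2+CM$.*

*For type 0, $|V-P/M|\le C/R$. For type $q$,*

$$
|V|\le C/R,\qquad \Big|2\pi\sum d_iy_i-P\Big|\le C\eta P,\qquad \eta=\sqrt{\ln\ln R/\ln R}.
$$

## Vortex energy and impulse

Put $f=|u|$, $h=|v|$ and $\rho=f^2$. The energy splits as $E=F+K$, where

$$
F=\int e_0,\qquad e_0=\tfrac12|\nabla f|^2+\tfrac\kappa2|\nabla h|^2+W.
$$

The remainder $K=K_1+K_2$ is the flow energy of the two species, with $K_1=\int k_1$ and $k_1=\frac12\rho|\nabla\varphi|^2$. Thus $D=\inf F$, and $X:=F-D\ge0$. We write $F(r)=\int_{|z|>r}e_0$.

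Since $g>1$, Eq. (1) gives

$$
(1-\rho)^2+h^2+h^4\le CW\quad(\rho\ge\tfrac12),\qquad
\rho+(1-h^2)^2\le CW\quad(\rho\le\tfrac34). \tag{5}
$$

Consequently, for any measurable set $G$,

$$
\Big|\int_Gh^2-|S\cap G|\Big|\le C\int_GW+C\Big(|S\cap G|\int_GW\Big)^{1/2}. \tag{6}
$$

### Truncated current

As in the theory of Ginzburg–Landau Jacobians [13], define $J=\min(2,1/\rho)\operatorname{Im}(\bar u\nabla u)$. Outside $S$ it equals $\nabla\varphi$, so $\omega=\operatorname{curl}J$ is supported in $S$. By (5),

$$
|J|^2=2\gamma k_1,\qquad \gamma=\min(4\rho,1/\rho)\le\min\big(2,\ 1_{S^c}+C\sqrt W\big). \tag{7}
$$

The field $J-\nabla(\chi\varphi)$ has compact support, so its $x$ component integrates to $I:=\int y\,\omega$. Equation (5) also gives $|J-\operatorname{Im}(\bar u\nabla u)|\le C\sqrt{Wk_1}$. By Cauchy–Schwarz,

$$
|P_1-I|\le C\sqrt{FK_1},\qquad P_2^2\le2\alpha NK_2. \tag{8}
$$

Let $B$ be a disc of centre $z_B$ and radius $r$ whose boundary avoids $S$ and has winding number $d$. For $|\nabla\zeta|\le1$, Stokes' theorem applied to $(\zeta-\zeta(z_B))J$ gives

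$$
\Big|\int_B\zeta\omega-2\pi d\,\zeta(z_B)\Big|\le\delta(B):=r\oint_{\partial B}|J|+\int_B|J|. \tag{9}
$$

### Growing discs

We adapt the vortex-ball method of Jerrard and Sandier [14]. Let $U$ be the plane, for which we set $r=0$, or an exterior region $\{|z|>r\}$. A *cover* is a finite family of disjoint closed discs whose interiors contain $S\cap U$. Whenever two discs meet, we *merge* them into a disc that contains both and has the sum of their radii. We repeat this until the discs are disjoint.

There is a cover of total radius at most $CF(r)$. Indeed, $|\nabla\rho|\le Ce_0$ where $\frac12<\rho<\frac34$. The coarea formula and Sard's theorem give a regular level $t$ in this range, transverse to $\partial U$, whose length in $U$ is at most $CF(r)$. Enclose each of its arcs and loops in a disc of radius equal to its length, and merge. The rest of $U$ is connected and misses the level set, so $\rho>t$ there. With (6), this gives

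$$
|S\cap U|+\int_Uh^2\le C[F(r)+F(r)^2]. \tag{10}
$$

In particular, $F\ge cR$.

The *charge* of a disc is its winding number if it lies in $U$, and zero otherwise. Fix $0<\theta\le1$ and put $\mu=k_1+\theta W1_U$. We write $\mu(G)$ for its integral over $G$. On a circle of radius $\varrho$ in $U\setminus S$ with winding number $d\ne0$,

$$
\oint k_1\ge\frac{\pi}{2\varrho},\qquad
\oint\mu\ge\frac{\pi|d|}{\varrho}\Big(1-\frac{b^2}{2\varrho^2}\Big),\qquad b=C\theta^{-1/2}. \tag{11}
$$

The first bound follows from $\rho\ge1/2$ and Cauchy–Schwarz. For the second, start from $k_1\ge|\nabla\varphi|/\varrho-1/(2\rho\varrho^2)$. Since $1/\rho\le1+C\sqrt W$,

$$
\mu\ge\frac{|\nabla\varphi|}{\varrho}-\frac1{2\varrho^2}-\frac{C}{\theta\varrho^4},
$$

and integration around the circle proves the claim.

Call a cover *prepared* if every charged disc has radius at least $b$. To prepare a cover of total radius $\ell_0$, enlarge any smaller charged disc until it reaches radius $b$, touches $\partial U$, or meets another disc and merges. Each step lowers the number of discs, or keeps that number and lowers the number of small charged discs. The process therefore ends, at some total radius $\ell$. By (11), the resulting cover $\mathcal B(\ell)$ satisfies

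$$
\int_{\mathcal B(\ell)}k_1\ge\frac{\pi(\ell-\ell_0)}{2b}. \tag{12}
$$

We always add a unit disc at the start, so that $\ell\ge1$.

Now enlarge all discs of a prepared cover at the same relative rate, merging on contact. This gives nested covers $\mathcal B(s)$ of total radius $s\ge\ell$. The sum $n(s)$ of the absolute charges is nonincreasing, and every charged disc has radius at least $bs/\ell$. The swept annuli are disjoint, so for $s'>s$,

$$
\mu\big(\mathcal B(s')\setminus\mathcal B(s)\big)
\ge\pi\int_s^{s'}n(t)\Big(1-\frac{\ell^2}{2t^2}\Big)\frac{dt}t
\ge\pi n(s')\Big(\ln\frac{s'}s-\frac14\Big). \tag{13}
$$

Averaging the boundary terms in (9) with weight $ds/s$ shows that every interval $[t,2t]$ with $t\ge\ell$ contains a *good* value $s$, for which

$$
\sum_{B\in\mathcal B(s)}\delta(B)\le3\int_{\mathcal B(2t)}|J|. \tag{14}
$$

**Lemma 1.** *Let $\mathcal B$ be a prepared cover for the whole plane, of total radius $\ell$. Put*

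$$
\Delta(\ell)=|P-I|+\sup_{|G|\le16\pi\ell^2}\int_G|J|.
$$

*If $P\ge6\Delta(\ell)$, then $\mu(\mathbb R^2\setminus\mathcal B)\ge2\pi\ln(P/\ell)-C$.*

*Proof.* Grow the cover to a good $s\in[2\ell,4\ell]$, and put $n=n(s)$. Equations (9) and (14) give $2\pi\sum d_iy_i\ge P/2$. By (13), this first stage costs at least $n$.

The total charge is zero, so $n(t)\ge2$ until the first value $s_*$ at which all discs are neutral. Each centre at stage $s$ lies within $s_*$ of the centre of the neutral disc that contains it. Hence $|\sum d_iy_i|\le ns_*$, and $s_*\ge P/(4\pi n)$. Applying (13) up to $s_*$, the total cost is at least $n+2\pi\ln[P/(n\ell)]-C$. Finally, $n-2\pi\ln n$ is bounded below. ∎

**Lemma 2.** *Every state with $P>0$ satisfies $K\ge2\pi\ln(P/F)-C$.*

*Proof.* Take $\theta=1/F$ and prepare a cover for the plane with $\ell_0\le CF$. Equation (12) gives $\int_{\mathcal B(\ell)}k_1\ge c\ell/F-C$. Thus $\ell\le CF(1+K)$, and (7) and (8) give $\Delta(\ell)\le CF(1+K)^{3/2}$.

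If $P<6\Delta(\ell)$, then $2\pi\ln(P/F)\le3\pi\ln(1+K)+C\le K+C$. Otherwise Lemma 1 gives

$$
K+1\ge\mu(\mathbb R^2)\ge c\ell/F+2\pi\ln(P/\ell)-C\ge2\pi\ln(P/F)-C.\qquad∎
$$

Since $K\ge0$ and $F\ge cR$, Lemma 2 implies $K\ge2\pi\ln(1+p)-2\pi\ln(F/R)-C$. Therefore

$$
X\le E-D-\Lambda_q+2\pi\ln F+C. \tag{15}
$$

This controls the densities however large the impulse is.

## Density of the bubble

We use the geodesic description of interface tension [15]. Give the quadrant $f,h\ge0$ the metric $2W(df^2+\kappa\,dh^2)$. Let $\sigma>0$ be the distance between the two zeros of $W$, $A_1=(1,0)$ and $A_2=(0,1)$.

We first show that

$$
D\le2\pi\sigma R+CR^{1/2}. \tag{16}
$$

Take a path from $A_2$ to $A_1$ of length at most $\sigma+\epsilon^2$, where $\epsilon=R^{-1/4}$. Keep a portion that joins the Euclidean $\epsilon$-neighbourhoods of the endpoints and stays outside them. Parametrize it so that its gradient energy equals $W$. Since $W\ge c\epsilon^2$ on it, its thickness is at most $C\epsilon^{-2}$. Join its ends linearly to $A_1$ and $A_2$ over unit intervals, at cost $C\epsilon^2$. Placing this wall just outside $B_R$ gives the energy in (16) and a mass of at least $N$. A contraction restores the mass without raising the energy.

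**Lemma 3.** *If $X\le R$, then after a translation*

$$
|S\triangle B_R|\le CR^{3/2}(X+R^{1/2})^{1/2}. \tag{17}
$$

*If $X\le R^{1/10}$, then also*

$$
F(r_1)\le X+1,\qquad r_1=R+7R^{9/10}, \tag{18}
$$

*and for a symmetric state the translation can be taken along the $x$ axis.*

*Proof.* Let $\Phi$ be the smaller of $\sigma$ and the metric distance from $(f,h)$ to $A_1$. Then $|\nabla\Phi|\le e_0$. Near $A_i$, the metric distance to $A_i$ is at most $C|(f,h)-A_i|^2$. Hence (5) gives $|\Phi-\sigma1_S|\le CW$. For $\Omega_t=\{\Phi>t\}$, this and (6) yield

$$
\int_0^\sigma|\Omega_t\triangle S|\,dt\le CR,\qquad |S|=N+O(R^{3/2}).
$$

We have $\sqrt{\pi|\Omega_t|}\ge\pi R-\big||\Omega_t|-N\big|/R$. The coarea formula and (16) therefore give

$$
\int_0^\sigma\Big[\operatorname{Per}\Omega_t-2\sqrt{\pi|\Omega_t|}\Big]dt\le X+CR^{1/2}.
$$

Both integrands above are nonnegative, so at some level $t$ each is at most three times its mean. The quantitative isoperimetric inequality [16] states that some disc $B$ of area $|\Omega|$ satisfies

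$$
|\Omega\triangle B|^2\le C|\Omega|^{3/2}\big(\operatorname{Per}\Omega-2\sqrt{\pi|\Omega|}\big).
$$

Applying it to $\Omega_t$ proves (17).

Now let $X\le R^{1/10}$, so that the right side of (17) is $O(R^{7/4})$. For a symmetric state, the disc and its mirror image differ by an area $O(R^{7/4})$. Its centre is then within $O(R^{3/4})$ of the axis, and we may move it onto the axis.

We have $\|\Phi-\sigma1_{B_R}\|_1\le CR^{7/4}$. Compare the averages of $\Phi$ over the annuli of width $R^{7/8}$ just inside and just outside $\partial B_R$. They differ by $\sigma-O(R^{-1/8})$. Integrating $|\partial_r\Phi|$ shows that these annuli carry energy at least $2\pi\sigma R-CR^{7/8}$. Hence

$$
F(R+R^{7/8})\le CR^{7/8}.
$$

To improve this, take $r\ge R+R^{7/8}$ and put $T=F(r)+F(r)^2$. By (10), some annulus of unit width between $r$ and $r+R^{9/10}$ has $\int(e_0+1_S)\le CTR^{-9/10}$. Interpolate $(f,h)$ linearly to $A_1$ across it, and set $(f,h)=A_1$ outside it. By (5), the new energy density in the annulus is at most $C(e_0+1_S)$.

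By (10), the mass lost is at most $CT\ll N$. A dilation restores it and multiplies the energy by at most $1+CT/R^2$. The resulting energy is at least $D$, so

$$
F(r+R^{9/10})\le X+C\,[F(r)+F(r)^2]\,R^{-9/10}.
$$

Five applications lower the exponent $7/8$ successively to $0.85,\ 0.8,\ 0.7,\ 0.5$ and $0.1$. A sixth gives $F(r_1)\le X+CR^{-0.7}$. ∎

## Energetic stability of bubbles versus vortex dipoles

We first construct states with the energies in (3). We then show that no state does better.

Choose a profile $(f,h)$ of mass $N$ with $F\le D+1$. Replacing $f$ by $\min(f,1)$ does not raise $F$. Moreover,

$$
W=\tfrac12(1-f^2)^2+\tfrac12h^4+(g-1)h^2-g(1-f^2)h^2.
$$

By the Pólya–Szegő and Hardy–Littlewood inequalities, we may therefore take $1-f$ and $h$ radial and nonincreasing. Then $S$ is a centred disc, of area $N+O(R^{3/2})$ by (6). Equation (5) and monotonicity give

$$
\|1-f^2-1_{B_R}\|_2\le CR^{3/4},\qquad f^2\le C/R\ \text{ on }B_{R/4}. \tag{19}
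$$

The trial functions below have $u-1,v\in H^1$. They can be approximated by smooth states with the same symmetry. The constraints are then restored by stretching $x$ and $y$ by factors $\lambda_x,\lambda_y$ close to 1, which sends $(P,N)$ to $(\lambda_yP,\lambda_x\lambda_yN)$.

### Moving bubble

Take

$$
u=fe^{-iw\zeta_0},\qquad v=he^{iw\nu x/\kappa},\qquad
\zeta_0=x\big[\min(1,R^2/|z|^2)-R^{-2}\big]_+.
$$

Then $P_1=w\int(1-f^2)\partial_x\zeta_0$. By (19),

$$
P_1=wN[1+O(R^{-1/4})],\qquad K_1=\tfrac12w^2N[1+O(R^{-1/4})].
$$

Also $P_2=\alpha Nw$ and $K_2=\frac12\alpha Nw^2$. Choosing $w$ to give impulse $P$ yields $K=(P^2/2M)[1+O(R^{-1/4})]$.

If $P^2/2M\le\Lambda_q$, then $P^2/M\le C\ln R$, so $E\le D+P^2/2M+C$. In the remaining range $p^2\ge c\ln R$, and we use a dipole.

### Bubble beside a normal dipole

Put $z_\pm=(0,\pm L/2)$ with $2R\le L\le P$, and let $\tau(z)=\min(|z|,1)$. Take

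$$
u=f\,\tau(z-z_+)\,\tau(z-z_-)\,e^{i\varphi},\qquad v=h,\qquad
\varphi=\arg(z-z_+)-\arg(z-z_-).
$$

For $|z|\ge2L$ the phase has a bounded single-valued branch, which we cut off radially between $2L$ and $3L$.

By radial symmetry, a unit disc centred at distance at least $R$ carries at most $CF/R\le C$ of the profile energy. Also $\partial W/\partial\rho\ge-1$. Each factor $\tau$ therefore raises $F$ by at most $C$.

At distance $\varrho\le L/2$ from either vortex, $|\nabla\varphi|^2\le\varrho^{-2}(1+C\varrho/L)$. The rest of the plane contributes $O(1)$ to $K$. Thus $K\le2\pi\ln L+C$.

The impulse is $2\pi L-\int(1-|u|^2)\partial_x\varphi$. The discs of radius $R$ around $z_\pm$ contribute $O(R)$ to the last integral. By Cauchy–Schwarz, the rest contributes $O\big(R\sqrt{1+\ln(L/R)}\big)$. The impulse is thus below $P$ at $L=2R$ and above $P$ at $L=P$. By continuity it equals $P$ for some $L$, and then $E\le D+\Lambda_2+C$.

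### Lopsided coreless dipole

Use the same formula with $z_-=0$ and $z_+=(0,L)$. On $B_1$,

$$
|\nabla(\tau f)|^2\le(1+R^{-1})|\nabla f|^2+(1+R)f^2,
$$

so by (19) this core also raises $F$ by at most $C$. The flow energy in $B_{R/4}$ is at most $C(\ln R)/R$. Hence

$$
K\le\pi\ln(L/R)+\pi\ln L+C.
$$

The impulse estimate is unchanged, so $E\le D+\Lambda_1+C$. This completes the upper bounds in (3).

### Arbitrary states

Consider a state, symmetric if $q=2$, with

$$
E-D\le\min\{P^2/2M,\Lambda_q\}+\Gamma. \tag{20}
$$

Equations (15) and (16) give $X\le C\ln R$, so Lemma 3 applies. Take $U=\{|z|>r_1\}$ and $\theta=1/2$, which makes $b$ a constant. By (18),

$$
E-D\ge\tfrac12X+K_2+\mu(\mathbb R^2)-\tfrac12. \tag{21}
$$

Prepare a cover for $U$ with $\ell_0\le C(1+X)$. Equation (12) gives

$$
\tfrac14X+\mu(\mathcal B(\ell))\ge c\ell-C. \tag{22}
$$

We claim that $\ell\le R^{1/2}$. Otherwise (20)–(22) imply $\ln p\ge cR^{1/2}$, so $R$, $\ell$ and $K$ are all $O(\ln^2p)$. Merging $\mathcal B(\ell)$ with $\overline B_{2R}$ gives a prepared cover for the plane, with $\Delta(\ell+2R)=O(\ln^3p)<P/6$. Lemma 1 and (20)–(22) then give $c\ell\le2\pi\ln(\ell+2R)+C$. This is impossible for $\ell>R^{1/2}$.

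Grow the exterior cover to a good value $s_1\in[R/\ln R,\,2R/\ln R]$. Choose a centred circle of radius $a_1\in(r_1,r_1+3s_1)$ that avoids its discs. Let $K_1'$ be the part of $K_1$ outside $\mathcal B(s_1)$, and put $K'=K_1'+K_2$. By (21),

$$
E-D\ge\tfrac12X+\mu(\mathcal B(s_1))+K'-\tfrac12. \tag{23}
$$

**Case A: every disc outside this circle is neutral.** We test the vorticity against the stream function of a moving cylinder, $\zeta=y\min(1,a_1^2/|z|^2)$. Since $y-\zeta$ vanishes in $B_{a_1}$, Eqs. (9) and (14) give

$$
\Big|I-\int\zeta\omega\Big|\le Cs_1\sqrt K.
$$

Integrate $\int\zeta\omega$ by parts. The boundary term tends to zero along a sequence of radii, because $J\in L^2$ and $\zeta=O(1/|z|)$. The set $\mathcal B(s_1)$ contributes at most $Cs_1\sqrt K$. By (7), its complement contributes at most $(2K_1'\int\gamma|\nabla\zeta|^2)^{1/2}$, and

$$
\int\gamma|\nabla\zeta|^2\le|B_{a_1}\setminus S|+\pi a_1^2+CR^{3/2}\le N(1+C/\ln R).
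$$

Together with (8), this gives

$$
|P_1|\le\sqrt{2NK_1'}+\frac{CR}{\ln R}\sqrt K.
$$

In particular $p\le C\sqrt K$, and then (20) forces $K\le C\ln R$. Squaring gives $P_1^2/2N\le K_1'+C$. We combine this with (8), (23) and the identity

$$
\frac{P_1^2}{2N}+\frac{P_2^2}{2\alpha N}=\frac{P^2}{2M}+\frac{\alpha M}2\Big(V-\frac PM\Big)^2
$$

to obtain

$$
E-D\ge\frac{P^2}{2M}+\frac X2+\mu(\mathcal B(s_1))+\frac{\alpha M}2\Big(V-\frac PM\Big)^2-C. \tag{24}
$$

Comparison with (20) shows that $X$ and $\mu(\mathcal B(s_1))$ are bounded, and that $|V-P/M|\le C/R$. By (22), $\ell\le C$. By (13), $n(s)=0$ for a sufficiently large constant $s$. Choose a centred circle of radius $a\in(r_1,r_1+3s)$ that avoids $\mathcal B(s)$. Equations (10) and (18) bound the mass outside it. The state is therefore of type 0.

**Case B: some disc outside this circle is charged.** Then $n(s_1)\ge q$. For $q=2$, this holds because symmetry forces zero winding on a centred circle, so the charges outside it sum to zero.

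Equations (13), (22) and (23) give $E-D\ge q\pi\ln s_1+K'-C$. Comparison with (20) yields

$$
p^2\ge c\ln R,\qquad K\le Cp^2,\qquad
K'\le2\pi\ln(1+p)+2\pi\ln\ln R+C\le C\ln p.
$$

So the flow energy outside the small discs is too low to carry the impulse within an area of order $R^2$. Precisely, (7) and (8) give

$$
\Delta(3R)\le CR\sqrt{K'}+Cs_1\sqrt K\le C\eta P. \tag{25}
$$

Continue the growth to a good $s_2\in[R/8,R/4]$. The radii in $(r_1,2R)$ whose centred circles avoid $\mathcal B(s_2)$ have measure at least $R/3$. By (25), one of them, $a_2$, satisfies $\delta(B_{a_2})\le C\eta P$. Equations (9), (14) and (25) now give

$$
\Big|P-2\pi\sum_{\text{outside }B_{a_2}}d_iy_i\Big|\le C\eta P. \tag{26}
$$

Hence at least $q$ units of absolute charge remain outside $B_{a_2}$.

The disc $\overline B_{a_2}$ and the discs outside it form a prepared cover for the plane. This cover contains $\mathcal B(s_2)$ and has total radius at most $3R$. By (25) and Lemma 1, the integral of $\mu$ over its complement is at least $2\pi\ln p-C$.

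Inside the cover, fix $s\in[\ell,s_2]$. Apply (13) with $n(t)\ge q$ on $[\ell,s_2]$ and $n(t)\ge n(s)$ on $[\ell,s]$. Add the two contributions, use (21) and (22), and absorb $q\pi\ln\ell$ into $c\ell$. The result is

$$
E-D\ge\Lambda_q+\frac X4+K_2+c\ell+\pi[n(s)-q]\Big(\ln\frac s\ell-\frac14\Big)-C. \tag{27}
$$

Taking $s=2\ell$ gives $E-D\ge\Lambda_q-C$. By (20), it also shows that $X$, $K_2$ and $\ell$ are bounded. Thus $|V|\le C/R$, and the mass outside $B_{r_1}$ is bounded. Taking $s$ to be a sufficiently large constant then forces $n(s)=q$.

All $q$ units of charge in $\mathcal B(s)$ lie outside $B_{a_2}$. Choose a centred circle that avoids $\mathcal B(s)$ and has radius $a$ with $r_1<a\le\min(a_2,r_1+3s)$. The state is of type $q$. Between stages $s$ and $s_2$ the centres of the charged discs move by at most $R=O(\eta P)$, so (26) gives the dipole moment stated in Theorem 2.

**Proof of Theorem 1.** Take $\Gamma=0$. A state that violates (20) already obeys the lower bound in (3). Every other state obeys it by (24) or (27).

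For the last assertion, suppose $E\le\mathcal E_1(P)+\epsilon R$, with $\epsilon$ a small constant. Equation (15) gives $X\le2\epsilon R$. By (6) and (17), some disc of radius $R$ then contains more than $3N/4$ of the second species. ∎

**Proof of Theorem 2.** By Theorem 1, the state satisfies (20) with a larger $\Gamma$. Case A requires $P^2/2M\le\Lambda_q+C$, and Case B requires $\Lambda_q\le P^2/2M+C$.

Regard $P^2/2M-\Lambda_q$ as a function of $t=P^2/M$. It is at most $2\pi-\pi\ln R$ for $t\le4\pi$, and its derivative is at least $1/4$ for $t\ge4\pi$. This proves that the root is unique and gives the two ranges. At the root, $t=2q\pi\ln R+2\pi\ln t+O(1)$, which gives (4). ∎

## Dynamics and conclusions

Once an obstacle has been switched off, $E$, $P$ and $N$ are conserved. If the hypotheses of Theorem 2 hold at one time, its conclusions therefore hold throughout any smooth evolution. For $q=1$ and $P^2\ge P_{c,1}^2+CM$, the two cores never equalize.

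The sign of the filled vortex is also constant, provided $u$ is continuous in time in $L^\infty$ and $v$ in $L^2$. Indeed, at two nearby times the large discs overlap. Some circle of radius between $5R$ and $6R$ encloses both, avoids both families of small discs, and excludes the distant vortex. The winding numbers on this circle agree by uniform continuity.

By (4), the speed $P_{c,1}/M$ at which the bubble ceases to be the state of lowest energy is, in physical units,

$$
V_c=\frac{\hbar}{m_1R_{\rm b}}
\left[\frac{2\big(\ln(R_{\rm b}/\xi)+\ln\ln(R_{\rm b}/\xi)+O(1)\big)}{1+(m_2/m_1)\sqrt{g_{11}/g_{22}}}\right]^{1/2},
$$

where $R_{\rm b}=R\xi$. The interspecies coupling enters only through the bounded term. Across the transition, the velocity of the second species along $x$ falls to $O(\hbar/m_1R_{\rm b})$. This is an energetic threshold, and a faster bubble may survive as a metastable state.

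Filling a core lowers the energy, as Ref. [2] proposed, but for a large bubble it is best to fill only one. For $P\ge P_{c,2}$, the lopsided dipole lies $\pi\ln R+O(1)$ below the best symmetric state. That symmetric state is itself an undivided bubble beside a dipole. Two separated, equally filled cores cost at least $cR$ more, so the large split bubbles produced by symmetric forcing are excited states.

These results concern a uniform background and large $R$, and we have not optimized the constants. They describe every state near the infimum, including any minimizer, but we have not addressed whether the infimum is attained. They also leave open whether the small core is empty or holds a bounded amount of the second species.
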